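\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\lec}{\lesssim}
\newcommand{\loc}{{\mathrm{loc}}}
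\newcommand{\uloc}{{\mathrm{uloc}}}
\newcommand{\norm}[1]{\| #1\|}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Global Navier-Stokes flows for initial data with statistically homogeneous, growing oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations in $\R^3$ with initial data whose oscillation does not decay at infinity. For random data, global weak solutions have been known when the law is translation invariant and the mean energy density is finite. We remove the requirement of finite energy density. We construct global suitable weak solutions for almost every realization of a field with homogeneous increments, under a moment condition which allows the velocity to grow like $|x|^H$ for any $H<1$. This covers the Gaussian field with Kolmogorov's $-5/3$ spectrum at all scales. In a frame which follows the flow, the increments stay homogeneous for all time. For power-law data we also prove, uniformly in the viscosity, Kolmogorov's upper bound on the dissipation and the permanence of large eddies.
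\end{abstract}

\section{Introduction}

We study the Cauchy problem for the incompressible Navier-Stokes equations with viscosity $\nu>0$,
\begin{equation}\label{NS}\tag{NS}
\begin{cases}
\pa_t v-\nu\De v+(v\cdot\na)v+\na p=0,\\
\div v=0,\\
v|_{t=0}=v_0,
\end{cases}
\end{equation}
on $\R^3\times(0,\infty)$. Here $v$ is the velocity and $p$ is the pressure.

Leray \cite{Le} proved that every divergence-free $v_0\in L^2(\R^3)$ has a global weak solution. His solutions are suitable, that is, they satisfy the local energy inequality used in \cite{CKN}. Lemari\'e-Rieusset \cite{LR} localized this theory. He constructed \emph{local energy solutions} for a short time when $v_0$ is uniformly locally square integrable, $v_0\in L^2_\uloc$, and for all time when in addition $\norm{v_0}_{L^2(B(x_0,1))}\to0$ as $|x_0|\to\infty$. See also Kikuchi-Seregin \cite{KS}.

Without decay, the equations do not determine the pressure. If $(v,p)$ solves \eqref{NS} and $z(t)$ is a curve in $\R^3$, then so does its \emph{parasitic transform}
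\begin{equation}\label{parasitic}
\tilde v(x,t)=v(y,t)+z'(t),\qquad \tilde p(x,t)=p(y,t)-z''(t)\cdot y,\qquad y=x-z(t).
\end{equation}
The definition of a local energy solution therefore includes a formula for the pressure. This freedom, usually a nuisance, will be essential for us.

We now recall what is known about global existence. Write
\[
(f)_B=\fint_Bf\,dx,\qquad \osc(f,B)=\fint_B|f-(f)_B|\,dx,\qquad B_r=B(0,r).
\]
Kwon and Tsai \cite{KT} showed that the velocity itself need not decay. For $v_0\in L^3_\uloc$, up to a decaying part in $L^2_\uloc$, it is enough that $\osc(v_0,B(x_0,1))\to0$ as $|x_0|\to\infty$. They left open the case of non-decaying oscillation. A second line of work \cite{BT,FL,BKT} restricts the growth of the energy, the weakest condition being $\int_{B_r}|v_0|^2=o(r^2)$. Short time existence in a large family of Morrey-type spaces is proved in \cite{BKO}. None of these global results covers a flow which is equally agitated everywhere.

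For such flows the known theory is statistical. Vishik and Fursikov \cite{VF1,VF2} proved that almost every realization of a random field has a global weak solution, provided that its law is translation invariant and its mean energy density is finite. See also Foias-Temam \cite{FT}. Basson \cite{Ba} showed that these solutions can be taken to be suitable. (Randomization has also been used to treat rough data, as in \cite{NPS}. That is a question about small scales, while ours is about large scales.)

Kolmogorov's theory \cite{Ko} starts from a weaker hypothesis, in the same spirit as \cite{KT}: only the \emph{increments} of the velocity are homogeneous. The model example is the Gaussian field with energy spectrum $k^{-5/3}$. Its energy density is infinite and it grows like $|x|^{1/3}$, so none of the results above applies to it, even for a short time. It is also unclear whether the hypothesis is compatible with the dynamics, because the advection term contains the velocity and not only its increments. Frisch, Bec and Aurell \cite{FBA} raised this objection, and showed for the Burgers equation that homogeneity of increments is lost in a fixed frame.

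To state our results, fix a radial function $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$, and let
\[
\tau_hf=f(\cdot+h),\qquad \delta_hf=\tau_hf-f,\qquad \langle f\rangle=\int f\eta\,dx,\qquad f^\circ=f-\langle f\rangle .
\]
A \emph{random field} is a random element of $L^2_\loc(\R^3;\R^3)$. It is \emph{homogeneous} if $\tau_hf$ and $f$ have the same law for every $h\in\R^3$. It is \emph{locally homogeneous} if $(\tau_hf)^\circ$ and $f^\circ$ have the same law for every $h$.

Our solutions are described in Definition \ref{les}. A solution of \emph{order one} has the usual pressure decomposition of \cite{KS,KT,BKT}. For a solution of \emph{order two}, one more term is subtracted from the pressure kernel, and the pressure is determined up to an affine function of $x$, that is, up to \eqref{parasitic}. This weakening is needed once $v$ grows like $|x|^{1/2}$, since the usual integral then ceases to converge absolutely.

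\begin{theorem}\label{main}
Let $v_0$ be a divergence-free, locally homogeneous random field such that $\E\int_{B_1}|v_0-(v_0)_{B_1}|^2dx<\infty$. Suppose that for some $q>2$ and $0\le\zeta<q-2$,
\begin{equation}\label{ini.osc}
\E\,\osc(v_0,B_r)^q\le Cr^\zeta\qquad\text{for all }r\ge1 .
\end{equation}
\begin{enumerate}[(a)]
\item For almost every realization of $v_0$, \eqref{NS} has a global local energy solution of order two. If $\zeta<\frac12(q-2)$, it has one of order one.
\item There is a random global local energy solution $v$ of order two such that $v(0)$ has the law of $v_0^\circ$, the field $v(t)$ is locally homogeneous for every $t\ge0$, and $\E\int_0^T\!\int_{B_1}|\na v|^2dxdt<\infty$ for every $T<\infty$.
\end{enumerate}
\end{theorem}

There is no smallness assumption. If the oscillation on $B_r$ is of size $r^H$ in $L^q$ of the probability space, condition \eqref{ini.osc} reads $H<1-\frac2q$. Thus every $H<1$ is allowed when all moments scale in this way, and Kolmogorov's exponent $H=\frac13$ is allowed as soon as $q>3$. The energy in $B_r$ is then of order $r^{3+2H}$, to be compared with $o(r^2)$ in \cite{BKT} and $r^3$ in \cite{VF1}. Theorem \ref{general} below is slightly more general, and also contains the case of homogeneous fields with finite energy density. Part (b) answers the objection of \cite{FBA} for incompressible flow: local homogeneity persists in a suitable moving frame.

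For power-law data the solution obeys the bounds predicted by dimensional analysis. Let
\[
\sigma_t(h)=\Big(\E\fint_{B_1}|\delta_hv(x,t)|^2dx\Big)^{1/2},
\]
so that $\sigma_t^2$ is the second order structure function.

\begin{theorem}\label{K41}
Let $v_0$ be a divergence-free, locally homogeneous random field such that
\begin{equation}\label{ini.power}
\E\,\osc(v_0,B_r)^q\le(Ar^H)^q\qquad\text{for all }r>0,
\end{equation}
where $q>2$, $A>0$ and $0<H<1-\frac2q$. Then the conclusions of Theorem \ref{main} hold with $\zeta=qH$. Moreover, with $\ell(t)=(At)^{1/(1-H)}+\sqrt{\nu t}$, the solution in part \textup{(b)} can be chosen so that, for all $t>0$ and $h\in\R^3$,
\begin{align}
\nu\,\E\int_0^t\!\fint_{B_1}|\na v|^2dxdt'&\le CA^2\ell(t)^{2H},\label{diss}\\
|\sigma_t(h)-\sigma_0(h)|&\le CA\,\ell(t)^{H(1-H)}\big(|h|+\ell(t)\big)^{H^2}.\label{perm}
\end{align}
The constant $C$ depends only on $H$ and $q$.
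\end{theorem}

For $H=\frac13$ and $\varepsilon=A^3$, \eqref{diss} says that the mean dissipation rate over $[0,t]$ is at most $C\varepsilon$ for all $t\ge(\nu/\varepsilon)^{1/2}$. The right side of \eqref{perm} is $o(|h|^H)$ as $|h|/\ell(t)\to\infty$. So an initial law $\sigma_0(h)\sim|h|^H$ survives, with the same constant, at scales much larger than $\ell(t)$. This is a rigorous form of the permanence of large eddies; see \cite{Fr} for the heuristic principle.

\begin{example}
Let $0<H<1$, and let $v_0$ be the centered Gaussian field with $v_0(0)=0$ and homogeneous increments whose spectral density is $|k|^{-3-2H}(I-k\otimes k/|k|^2)$. It is divergence free and has energy spectrum $k^{-1-2H}$. Its increments are Gaussian with variance $c|h|^{2H}$, so \eqref{ini.power} holds for every $q$. Hence almost every realization has a global solution, which is of order one if $H<\frac12$.

For a non-Gaussian example, take divergence-free, $\ZZ^3$-periodic, uniformly Lipschitz fields $f_k$, and independent phases $\theta_k$ uniform in $[0,1]^3$. Then
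\[
v_0(x)=\sum_{k\ge0}2^{kH}\big(f_k(2^{-k}x+\theta_k)-f_k(\theta_k)\big)
\]
is locally homogeneous and satisfies $|\delta_hv_0|\le C|h|^H$. Both theorems apply to it.
\end{example}

Our theorems are almost sure statements. We do not settle whether \emph{every} datum in $L^2_\uloc$ has a global local energy solution, and we do not know whether the condition $\zeta<q-2$ is necessary.

The proof has two parts. First we need a substitute for the mean energy. We approximate $v_0$ by periodic fields with large period, as in \cite{VF1}, and use a splitting in the manner of Calder\'on \cite{Ca}. Cutting off high frequencies is not enough, because the low frequency part of a random field has unbounded gradient. We therefore also truncate each large-scale dyadic block in amplitude; compare the Besov splittings in \cite{AB}. This gives a background with unbounded velocity but small gradient, and a remainder with finite mean energy. The background stays Lipschitz for as long a time as we wish, and the remainder obeys an energy estimate. All constants are independent of the period and of $\nu$.

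These estimates say nothing about the velocity at a fixed point, which may diverge with the period. So in the second part we observe the solution from a trajectory of the mollified velocity. This frame was used by Vasseur \cite{Va} in regularity theory, and is close to the quasi-Lagrangian variables of \cite{BL}. Since the flow preserves volume, the observer is uniformly distributed at each time, and the spatial averages become local bounds. An argument similar to one in \cite{Va} upgrades them to a bound on the local energy which is uniform in time. Its growth in the radius is just slow enough for the pressure of order two to converge.

Section \ref{pre} defines the solutions and introduces the dyadic blocks. Section \ref{approx.sec} constructs and splits the approximations. Section \ref{frame.sec} contains the estimates in the moving frame. We prove Theorem \ref{main} in Section \ref{global.sec} and Theorem \ref{K41} in Section \ref{power.sec}.

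\section{Notations and preliminaries}\label{pre}

\subsection{Notation}

We write $X\lec Y$ for $X\le CY$, and sum over repeated coordinate indices. If $B=B(x_0,r)$, then $\lambda B=B(x_0,\lambda r)$. For the kernels $\psi=\eta,\Psi,\rho$ we write $\psi_r(x)=r^{-3}\psi(x/r)$. The H\"older seminorm is $[f]_s=\sup_{h\ne0}|h|^{-s}\norm{\delta_hf}_\infty$, with the maximum over components when $f$ is a tensor.

The spaces $L^2_\loc(\R^3)$, $H^{-1}_\loc(\R^3)$ and
\[
\cX=C([0,\infty);H^{-1}_\loc(\R^3))
\]
are Polish. The embedding $L^2_\loc\subset H^{-1}_\loc$ is continuous and injective, so we may identify a law on $L^2_\loc$ with its image. We use Prokhorov's theorem and the portmanteau theorem \cite{Bi} without further comment.

\subsection{The pressure and local energy solutions}

Let $K_{ik}=\pa_i\pa_k\frac1{4\pi|x|}$ and $\cR_{ik}=\pa_i\pa_k(-\De)^{-1}$. Let $m\in\{1,2\}$, and let $F\in L^{3/2}_\loc(\R^3)$ be a matrix field with
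\begin{equation}\label{F.growth}
\int|F(y)|(1+|y|)^{-3-m}dy<\infty .
\end{equation}
For a ball $B=B(x_0,r)$ and $x\in\frac32B$, define
\begin{equation}\label{Pi.def}
\Pi^m_BF(x)=\cR_{ik}(F_{ik}1_{2B})(x)+\int_{(2B)^c}K^m_{ik}(x,y)F_{ik}(y)\,dy,
\end{equation}
where
\[
K^1_{ik}=K_{ik}(x-y)-K_{ik}(x_0-y),\qquad K^2_{ik}=K^1_{ik}-(x-x_0)\cdot\na K_{ik}(x_0-y).
\]
On the domain of integration we have
\begin{equation}\label{kernel}
|K^m_{ik}(x,y)|\lec r^m|y-x_0|^{-3-m}.
\end{equation}

\begin{lemma}\label{pressure}
Let $F$ satisfy \eqref{F.growth} and let $p\in L^1_\loc(\R^3)$. The following are equivalent.
\begin{enumerate}[(a)]
\item For every ball $B$, $p-\Pi^m_BF$ is a polynomial of degree less than $m$ in $\frac32B$.
\item The same holds for the balls $B_r$, $r\in\NN$.
\item $-\De p=\pa_i\pa_kF_{ik}$, and $\eta_R*\na^mp\to0$ locally uniformly as $R\to\infty$.
\end{enumerate}
Such a function $p$ exists, and is unique up to a polynomial of degree less than $m$.
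\end{lemma}

\begin{proof}
If $B'$ contains $2B$, then $\Pi^m_{B'}F-\Pi^m_BF$ is an integral of polynomials in $x$ of degree less than $m$ on $\frac32B$. Hence, after adding such polynomials, the functions $\Pi^m_{B_r}F$ patch together to a function $p_*$ which satisfies (a). Both (a) and (b) are equivalent to $p-p_*$ being a polynomial of degree less than $m$.

Clearly $-\De p_*=\pa_i\pa_kF_{ik}$. If $\ph\in C_c^\infty$ and $|\alpha|=m$, then $\pa^\alpha\ph$ annihilates polynomials of degree less than $m$, so \eqref{Pi.def} gives $\int p_*\pa^\alpha\ph=\int F_{ik}\cR_{ik}\pa^\alpha\ph$. We also have
\begin{equation}\label{R.eta}
|\cR_{ik}\pa^\alpha\eta_R(y)|\lec(R+|y|)^{-3-m}.
\end{equation}
By dominated convergence, $p_*$ satisfies (c). Conversely, if $p$ satisfies (c), then $p-p_*$ is harmonic. By the mean value property, $\na^m(p-p_*)=\eta_R*\na^m(p-p_*)\to0$.
\end{proof}

\begin{defn}[local energy solution]\label{les}
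Let $v_0\in L^2_\loc$ be divergence free and let $m\in\{1,2\}$. A pair $(v,p)$ is a global local energy solution of order $m$ with initial data $v_0$ if the following hold for all $r,T<\infty$.
\begin{enumerate}[(i)]
\item $v\in L^\infty(0,T;L^2(B_r))\cap L^2(0,T;H^1(B_r))$ and $p\in L^{3/2}(B_r\times(0,T))$.
\item $(v,p)$ solves \eqref{NS} in the sense of distributions.
\item $t\mapsto v(t)$ is weakly continuous in $L^2(B_r)$, and $v(t)\to v_0$ in $L^2(B_r)$ as $t\to0^+$.
\item For every $t>0$ and every $0\le\ph\in C_c^\infty(\R^3\times[0,\infty))$,
\begin{multline}\label{LEI}
\int|v|^2\ph(x,t)\,dx+2\nu\int_0^t\!\!\int|\na v|^2\ph\le\int|v_0|^2\ph(x,0)\,dx\\
+\int_0^t\!\!\int|v|^2(\pa_t\ph+\nu\De\ph)+(|v|^2+2p)\,v\cdot\na\ph .
\end{multline}
\item The function $G_m(t)=\int|v(y,t)|^2(1+|y|)^{-3-m}dy$ belongs to $L^{3/2}(0,T)$. For almost every $t$, the pair $p(t)$, $F=v(t)\otimes v(t)$ satisfies the conditions of Lemma \ref{pressure}.
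\end{enumerate}
\end{defn}

\begin{lemma}\label{transform}
Let $(v,p)$ be a solution of order two with initial data $v_0$, and let $c\in\R^3$. Then there is a solution of order two with initial data $v_0+c$. If $G_1\in L^{3/2}(0,T)$ for all $T$, there is one of order one.
\end{lemma}

\begin{proof}
Let $z\in W^{2,3/2}_\loc([0,\infty))$ with $z(0)=0$ and $z'(0)=c$, and define $(\tilde v,\tilde p)$ by \eqref{parasitic}. Since $z\in C^1$, conditions (i)--(iii) are preserved. Given $\ph$, let $\psi(y,t)=\ph(y+z(t),t)$. Inequality \eqref{LEI} for $\tilde v$ and $\ph$ is the sum of \eqref{LEI} for $v$ and $\psi$, the momentum equation tested with $2z'\psi$, and the product rule for $|z'|^2\int\psi\,dy$. These test functions are admissible by density. Condition (v) with $m=2$ is preserved, by Lemma \ref{pressure}(c). Taking $z=ct$ proves the first claim.

Now let $G_1\in L^{3/2}(0,T)$ for all $T$. Then $\Pi^1_B(v\otimes v)$ lies in $L^{3/2}(\frac32B\times(0,T))$, and it differs from $\Pi^2_B(v\otimes v)$ by an affine function of $x$. Hence there is $b\in L^{3/2}_\loc([0,\infty))$ such that $p-b(t)\cdot x$ satisfies Lemma \ref{pressure} with $m=1$. Choose $z''=b$. Then $\eta_R*\na\tilde p\to0$ for almost every $t$, so $(\tilde v,\tilde p)$ is of order one.
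\end{proof}

\subsection{Dyadic blocks of a locally homogeneous field}

The function $\eta-\eta_2$ is radial and has mean zero. By Newton's theorem there is $\Psi\in C_c^\infty(B_2)$ with $-\De\Psi=\eta-\eta_2$. Let $\rho=\eta+\eta_2$, and for $j\in\ZZ$ define
\[
a_j[f]=2^j\curl(\Psi_{2^j}*f),\qquad T_jg=2^j\curl(\rho_{2^j}*g),\qquad S_jf=\eta_{2^j}*\eta_{2^j}*f .
\]
The kernels of $a_j$ and $T_j$ are supported in $B_{2^{j+1}}$. If $\div f=0$, then $2^j\curl a_j[f]=(\eta_{2^j}-\eta_{2^{j+1}})*f$, and therefore
\begin{equation}\label{reprod}
T_ja_j[f]=S_jf-S_{j+1}f .
\end{equation}
Since $a_j$ annihilates constants,
\begin{equation}\label{a.osc}
|a_j[f](x)|\lec\osc\big(f,B(x,2^{j+1})\big).
\end{equation}
For a Schwartz function $\psi$, the sum $\sum_j|2^jk|^2|\hat\psi(2^jk)|^2$ is bounded uniformly in $k$. Plancherel's theorem and the Cauchy-Schwarz inequality then give
\begin{equation}\label{Planch}
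\sum_j\norm{a_j[f]}_{L^2}^2\lec\norm f_{L^2}^2,\qquad \Big\|\sum_jT_jg_j\Big\|_{L^2}^2\lec\sum_j\norm{g_j}_{L^2}^2 .
\end{equation}
These hold on $\R^3$ and on every cubic torus, with the same constants.

Let $v_0$ be locally homogeneous and write $a_j=a_j[v_0]$. These are smooth homogeneous fields. Fix $s\in(0,1)$. For $J\in\ZZ$, $R=2^J$ and $\ka>0$, define the thresholds
\begin{equation}\label{lambda}
\lambda_j=0\quad(j<J),\qquad\lambda_j=\ka R^{1-s}2^{js}\quad(j\ge J),
\end{equation}
and the mean energy above the thresholds,
\[
W(J,\ka)=\sum_{j\in\ZZ}\E\big[\,|a_j(0)|^21_{\{|a_j(0)|>\lambda_j\}}\big].
\]

\begin{defn}\label{adm}
A divergence-free, locally homogeneous random field $v_0$ is $s$-admissible if $W(0,1)<\infty$ and $r^{-1}\osc(v_0,B_r)\to0$ in probability as $r\to\infty$.
\end{defn}

For such a field $\E|a_j(0)|^2<\infty$ for each $j$. When $\ka=2^{-J(1-s)}$ we have $\lambda_j=2^{js}$ for $j\ge J$. Hence
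\begin{equation}\label{W.finite}
W(J,2^{-J(1-s)})<\infty\qquad\text{for all }J\ge0 .
\end{equation}

\begin{lemma}\label{adm.lem}
Let $v_0$ be divergence free and locally homogeneous.
\begin{enumerate}[(a)]
\item Under the hypotheses of Theorem \ref{main}, $v_0$ is $s$-admissible for $\frac\zeta{q-2}<s<1$.
\item Under \eqref{ini.power}, $v_0$ is $s$-admissible for $\frac{qH}{q-2}<s<1$. Moreover $W(J,AR^{H-1})\le CA^2R^{2H}$ for all $J\in\ZZ$, with $C=C(H,q,s)$.
\item If $v_0$ is homogeneous and $\E\int_{B_1}|v_0|^2<\infty$, it is $s$-admissible for $0<s<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case $\E\osc(v_0,B_r)=o(r)$, so only $W$ needs to be estimated. When $\lambda_j>0$,
\begin{equation}\label{Cheb}
\E\big[\,|a_j(0)|^21_{\{|a_j(0)|>\lambda_j\}}\big]\le\lambda_j^{2-q}\,\E|a_j(0)|^q .
\end{equation}

(a) Let $f=(v_0-(v_0)_{B_1})1_{B_1}$. For $j\le-3$ we have $a_j=a_j[f]$ in $B_{1/2}$. By homogeneity and \eqref{Planch},
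\[
\sum_{j\le-3}\E|a_j(0)|^2=\E\fint_{B_{1/2}}\sum_{j\le-3}|a_j[f]|^2\lec\E\norm f_{L^2}^2<\infty .
\]
The terms $j=-2,-1$ are finite by \eqref{a.osc}. For $j\ge0$, the right side of \eqref{Cheb} is at most $C2^{j(\zeta-s(q-2))}$, which is summable.

(b) By \eqref{a.osc}, $\E|a_j(0)|^q\lec(A2^{jH})^q$ for all $j$. Admissibility follows from this and \eqref{Cheb}. For $\ka=AR^{H-1}$ we have $\lambda_j=AR^H2^{(j-J)s}$ when $j\ge J$, so
\[
W(J,\ka)\lec\sum_{j<J}A^22^{2jH}+A^2R^{2H}\sum_{j\ge J}2^{(j-J)(qH-s(q-2))}\lec A^2R^{2H}.
\]

(c) Let $r=2^{N+1}$. For $j\le N$ we have $a_j=a_j[v_01_{B_{2r}}]$ in $B_r$. As in (a), $\sum_{j\le N}\E|a_j(0)|^2\lec\E\fint_{B_{2r}}|v_0|^2$, and the right side does not depend on $N$.
\end{proof}

\section{Periodic approximation solutions}\label{approx.sec}

From now on $v_0$ is $s$-admissible. For $n\in\NN$, let $L=4^n$, $Q=[-\frac L2,\frac L2)^3$ and $\cJ f=\eta_{1/n}*f$. We use Leray's mollified system
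\begin{equation}\label{reg.NS}
\pa_tu-\nu\De u+(\cJ u\cdot\na)u+\na\pi=0,\qquad\div u=0,
\end{equation}
with $u$ and $\pi$ periodic of period $L$ in each variable. It is classical that every smooth, periodic, divergence-free datum has a unique global smooth solution, which depends continuously on the datum.

Let $\tilde a_j$ be the periodic extension of $a_j|_Q$. Let $u^n$ be the solution of \eqref{reg.NS} with the smooth, divergence-free initial data
\begin{equation}\label{u0n}
u_0^n=\sum_{|j|\le n}T_j\tilde a_j .
\end{equation}

In this section, all constants depend only on $s$. We begin with a stability estimate which involves no norm of the velocity itself.

\begin{lemma}\label{Holder}
Let $(V,P)$ be a smooth periodic solution of \eqref{reg.NS}. Suppose that $[V(0)]_s\le\mu R^{1-s}$ and $[\na V(0)]_s\le\mu R^{-s}$ for some $\mu,R>0$. Then there is $c>0$ such that
\[
\norm{\na V(t)}_\infty\lec\mu,\qquad[V(t)]_s\lec\mu R^{1-s}\qquad\text{for }0\le t\le c/\mu .
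\]
\end{lemma}

\begin{proof}
Let $\bar V=\cJ V$, $\alpha_0=[V]_s$, $\alpha_1=[\na V]_s$ and $\Lambda=\norm{\na V}_\infty$. The corresponding quantities for $\bar V$ are no larger. Taylor's formula gives $\Lambda\lec\alpha_0r^{s-1}+\alpha_1r^s$ for every $r>0$, so
\begin{equation}\label{interp}
\Lambda\lec\alpha_0^s\alpha_1^{1-s}.
\end{equation}

We claim that
\begin{equation}\label{P.Holder}
[\na P]_s\lec\Lambda\alpha_0,\qquad[\na^2P]_s\lec\Lambda\alpha_1 .
\end{equation}
Estimates of this kind are known, see for example \cite{Co}; we include the proof. Let $\dot\De_j$ be a Littlewood-Paley projection to frequencies of size $2^{-j}$. For smooth periodic $f$, the seminorm $[f]_s$ is comparable to $\sup_j2^{-js}\norm{\dot\De_jf}_\infty$, with constants independent of the period \cite[Chapter 2]{BCD}. Since $-\De P=\pa_k\bar V_i\,\pa_iV_k$, we get $[\na^2P]_s\lec[\De P]_s\lec\Lambda\alpha_1$.

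For the first bound, note that $-\De P=\pa_i\pa_k(\bar V_iV_k)$, and that this expression does not change when constants are subtracted from the divergence-free fields $\bar V$ and $V$. Hence, with a fixed Schwartz kernel $\Gamma_{ik}$,
\[
\dot\De_j\na P(x)=2^{-4j}\int\Gamma_{ik}(2^{-j}h)\,\delta_h\bar V_i(x)\,\delta_hV_k(x)\,dh .
\]
The product of increments is at most $C\Lambda\alpha_0|h|^{1+s}$. Thus $\norm{\dot\De_j\na P}_\infty\lec\Lambda\alpha_02^{js}$, which proves \eqref{P.Holder}.

Next let $f$ be a smooth periodic scalar with $\pa_tf+\bar V\cdot\na f-\nu\De f=g$. The quotient $D(x,h,t)=|h|^{-s}\delta_hf(x,t)$ satisfies
\[
\pa_tD+\bar V\cdot\na_xD+\delta_h\bar V\cdot\na_hD-\nu\De_xD=\frac{\delta_hg}{|h|^s}-s\,\frac{\delta_h\bar V\cdot h}{|h|^2}\,D .
\]
It tends to zero as $|h|\to0$ and as $|h|\to\infty$. By the maximum principle,
\[
[f(t)]_s\le[f(0)]_s+\int_0^t\big(C\Lambda[f]_s+[g]_s\big)dt' .
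\]
Apply this to $f=V_k$ with $g=-\pa_kP$, and to $f=\pa_lV_k$ with $g=-\pa_l\bar V\cdot\na V_k-\pa_l\pa_kP$. By \eqref{P.Holder} and Gr\"onwall's inequality,
\[
\alpha_i(t)\le\alpha_i(0)\exp\Big(C\int_0^t\Lambda\,dt'\Big),\qquad i=0,1 .
\]
Now \eqref{interp} gives $\Lambda(t)\le C\mu\exp(C\int_0^t\Lambda)$. By continuity, $\int_0^t\Lambda\le1$ for $t\le c/\mu$ if $c$ is small. The lemma follows.
\end{proof}

The next proposition replaces the mean energy inequality. The solution $u^n$ does not depend on the parameters $J$ and $\ka$, so we may choose them afterwards, according to the time and the scale of interest.

\begin{proposition}[Splitting]\label{split}
There is $c_0>0$ with the following property. For any $n\in\NN$, $J\in\ZZ$ and $\ka>0$, we can write $u^n=V+w$, where $V$ is a smooth periodic solution of \eqref{reg.NS}, and both $V$ and $w$ are measurable functions of $v_0$. For $0\le t\le c_0/\ka$, with $R=2^J$,
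\begin{gather}
\norm{\na V(t)}_\infty\lec\ka,\qquad[V(t)]_s\lec\ka R^{1-s}\qquad\text{for every realization},\label{V.est}\\
\E\fint_Q|w(t)|^2dx+\nu\,\E\int_0^t\!\fint_Q|\na w|^2dxdt'\lec W(J,\ka).\label{w.est}
\end{gather}
\end{proposition}

\begin{proof}
With $\lambda_j$ as in \eqref{lambda}, let
\[
V_0=\sum_{|j|\le n}T_j\big(\tilde a_j1_{\{|\tilde a_j|\le\lambda_j\}}\big),\qquad
w_0=\sum_{|j|\le n}T_j\big(\tilde a_j1_{\{|\tilde a_j|>\lambda_j\}}\big).
\]
Both fields are smooth, periodic and divergence free, and $u^n_0=V_0+w_0$. By \eqref{Planch} and the homogeneity of $a_j$,
\begin{equation}\label{w0.est}
\E\fint_Q|w_0|^2\lec\sum_j\E\fint_Q|a_j|^21_{\{|a_j|>\lambda_j\}}=W(J,\ka).
\end{equation}
For $l=0,1,2$, the derivatives of order $l$ of the $j$th term of $V_0$ are bounded by $C2^{-jl}\lambda_j$. Hence
\begin{align*}
|\delta_hV_0|&\lec\ka R^{1-s}\sum_{j\in\ZZ}2^{js}\min(1,2^{-j}|h|)\lec\ka R^{1-s}|h|^s,\\
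|\delta_h\na V_0|&\lec\ka R^{1-s}\sum_{j\ge J}2^{j(s-1)}(2^{-j}|h|)^s\lec\ka R^{-s}|h|^s .
\end{align*}
Let $(V,P)$ solve \eqref{reg.NS} with data $V_0$. Lemma \ref{Holder} with $\mu=C\ka$ gives \eqref{V.est}.

The difference $w=u^n-V$ satisfies
\[
\pa_tw-\nu\De w+(\cJ u^n\cdot\na)w+(\cJ w\cdot\na)V+\na(\pi-P)=0,\qquad\div w=0 .
\]
Multiply by $w$ and average over $Q$. Since $\cJ$ is a contraction on $L^2(Q)$,
\[
\frac d{dt}\fint_Q|w|^2+2\nu\fint_Q|\na w|^2\le C\ka\fint_Q|w|^2,\qquad 0\le t\le c_0/\ka .
\]
Gr\"onwall's inequality and \eqref{w0.est} give \eqref{w.est}.
\end{proof}

\section{Local energy estimates in a moving frame}\label{frame.sec}

Let $(u,\pi)$ be a smooth $L$-periodic solution of \eqref{reg.NS}, and let $X(t)$ solve $X'=(\eta*u)(X,t)$. Define
\begin{equation}\label{frame}
v(x,t)=u(X(t)+x,t)-X'(t),\qquad p(x,t)=\pi(X(t)+x,t)+X''(t)\cdot x+c(t),
\end{equation}
where $c(t)$ is chosen so that $\langle p(t)\rangle=0$. Then $v(t)=(\tau_{X(t)}u(t))^\circ$. Since $\cJ$ preserves constants,
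\begin{equation}\label{frame.eq}
\pa_tv-\nu\De v+(\cJ v\cdot\na)v+\na p=0,\qquad\div v=0,\qquad\langle v(t)\rangle=0 .
\end{equation}
Let $\cS_n\subset\cX$ be the set of all velocities $v$ obtained in this way.

Take $\xi$ uniformly distributed in $Q$ and independent of $v_0$. We denote by $v^n$ the random element of $\cS_n$ given by $u=u^n$ and $X(0)=\xi$.

\begin{lemma}\label{law}
For each $t\ge0$, the field $v^n(t)$ is locally homogeneous. If $g\ge0$ is a periodic function which depends measurably on $v_0$, then
\begin{equation}\label{avg}
\E\fint_Bg(X(t)+x)\,dx=\E\fint_Qg\,dx\qquad\text{for every ball }B .
\end{equation}
Moreover, $v^n(0)$ converges in law to $v_0^\circ$ in $L^2_\loc$.
\end{lemma}

\begin{proof}
The field $\eta*u^n$ is periodic and divergence free, so its flow preserves the Lebesgue measure of the torus. Thus, conditionally on $v_0$, the point $X(t)+h$ is uniformly distributed on the torus for every $h$. This gives \eqref{avg}. It also shows that the law of $(\tau_hv^n(t))^\circ=(\tau_{X(t)+h}u^n(t))^\circ$ does not depend on $h$.

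Let $g_n=S_{-n}v_0-S_{n+1}v_0$, which is a homogeneous field. Fix $r\ge1$. The event $B(\xi,r+2^{n+1})\subset Q$ has probability tending to one. On this event $v^n(0)=(\tau_\xi g_n)^\circ$ in $B_r$, by \eqref{reprod} and \eqref{u0n}. Since $\xi$ is independent of $v_0$, the field $(\tau_\xi g_n)^\circ$ has the law of $g_n^\circ$. Finally, $S_{-n}v_0\to v_0$ in $L^2_\loc$, and for large $n$,
\[
\sup_{B_r}|\na S_{n+1}v_0|\lec2^{-n}\osc(v_0,B_{2^{n+3}}),
\]
which tends to zero in probability. Hence $g_n^\circ\to v_0^\circ$ in probability.
\end{proof}

In the rest of this section $T<\infty$ is fixed. Constants may depend on $T$, $\nu$, $s$ and the law of $v_0$, but not on $n$ or $r$.

\begin{lemma}\label{mean}
For $r\ge1$ and $0\le t\le T$,
\begin{gather}
\E\int_{B_r}|v^n(t)|^2dx\lec r^{3+2s},\qquad\E\int_0^T\!\!\int_{B_r}|\na v^n|^2dxdt\lec r^3,\label{mean1}\\
\E\int_0^T\norm{v^n}_{L^4(B_r)}^2dt\lec r^3+r^{\frac32+2s}.\label{mean2}
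\end{gather}
\end{lemma}

\begin{proof}
Choose $J\ge0$ so large that $\ka=2^{-J(1-s)}$ satisfies $c_0/\ka\ge T$. By \eqref{W.finite}, the right sides of \eqref{V.est} and \eqref{w.est} are finite constants. Write $v^n=(\tau_XV)^\circ+(\tau_Xw)^\circ$.

The first term is bounded by $C(1+|x|)^s$, and its gradient is bounded by $C$. It therefore satisfies all three estimates. For the second term, $|\langle\tau_Xw\rangle|\lec\norm{\tau_Xw}_{L^2(B_1)}$, and \eqref{avg} and \eqref{w.est} give
\[
\E\norm{\tau_Xw(t)}_{L^2(B_r)}^2+\E\int_0^T\norm{\tau_X\na w}_{L^2(B_r)}^2dt\lec r^3 .
\]
We conclude with the Sobolev inequality $\norm f_{L^4(B_r)}\lec\norm f_{H^1(B_r)}$, whose constant is uniform for $r\ge1$.
\end{proof}

The acceleration $X''$ enters the pressure, and we have no estimate for it. The normalization $\langle v\rangle=0$ allows us to eliminate it.

\begin{lemma}\label{p.frame}
Let $v\in\cS_n$, $F_{ik}=(\cJ v)_iv_k$, $r\ge1$ and $\Pi_r=\Pi^2_{B_r}F$. Then
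\begin{equation}\label{p.dec}
p=\Pi_r+b_r(t)\cdot x-\langle\Pi_r\rangle\qquad\text{in }B_{3r/2},
\end{equation}
where the $k$th component of $b_r$ is
\begin{equation}\label{b.def}
\int\big(\Pi_r\,\pa_k\eta+F_{ik}\,\pa_i\eta+\nu v_k\De\eta\big)dx .
\end{equation}
In particular,
\begin{equation}\label{b.est}
|b_r|\lec\int_{B_{2r}}\frac{|F|\,dy}{(1+|y|)^4}+\int_{B_{2r}^c}\frac{|F|\,dy}{|y|^5}+\nu\norm v_{L^2(B_1)} .
\end{equation}
\end{lemma}

\begin{proof}
For each $t$, the fields $F$ and $\na p$ are bounded in $x$, and $-\De p=\pa_i\pa_kF_{ik}$. So condition (c) of Lemma \ref{pressure} holds with $m=2$, and $p-\Pi_r$ is affine in $B_{3r/2}$. Its constant term is fixed by $\langle p\rangle=0$. Multiplying \eqref{frame.eq} by $\eta$ and using $\frac d{dt}\langle v\rangle=0$, we get \eqref{b.def}. Estimate \eqref{b.est} follows from \eqref{kernel} and from \eqref{R.eta} with $|\alpha|=1$.
\end{proof}

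We can now move the supremum in time inside the expectation. Only second moments are available, while the energy flux is cubic. For this reason we estimate the square root of the local energy.

\begin{proposition}[Uniform local energy bound]\label{sup}
Let $\gamma=\max(2,\frac32+s)$. For $r\ge1$,
\begin{equation}\label{sup.est}
\E\sup_{0\le t\le T}\norm{v^n(t)}_{L^2(B_r)}\lec r^\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Write $v=v^n$. Let $\phi\in C_c^\infty(B_{3r/2})$ satisfy $0\le\phi\le1$, $\phi=1$ on $B_r$ and $|\na\phi|\lec1/r$. Set $e(t)=\norm{\phi v(t)}_{L^2}$. Testing \eqref{frame.eq} with $2\phi^2v$ and using \eqref{p.dec}, we get
\[
\frac d{dt}e^2\le\int\phi\Big(-4\nu\,\pa_i\phi\;v\cdot\pa_iv+2|v|^2\,\cJ v\cdot\na\phi+4(\Pi_r+b_r\cdot x)\,v\cdot\na\phi\Big)dx .
\]
Each term contains the factor $\phi v$. By H\"older's inequality, the $L^2$ boundedness of $\cR_{ik}$ and \eqref{kernel}, we have $\frac d{dt}e^2\lec e\,Z/r$, where
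\[
Z=\norm{\na v}_{L^2(B_{2r})}+\norm v_{L^4(B_{3r})}^2+r^{\frac72}\int_{B_{2r}^c}\frac{|F|}{|y|^5}\,dy+r^{\frac52}|b_r| .
\]
Therefore
\begin{equation}\label{e.est}
\sup_{0\le t\le T}e(t)\le e(0)+\frac Cr\int_0^TZ\,dt .
\end{equation}

By \eqref{mean1}, $\E\int_{B_{r'}}|F|\lec(r')^{3+2s}$ for all $r'\ge1$ and $t\le T$. Summing over dyadic shells,
\[
\E\int_{B_{2r}^c}\frac{|F|}{|y|^5}\,dy\lec r^{2s-2},\qquad
\E\int_{B_{2r}}\frac{|F|\,dy}{(1+|y|)^4}\lec r^s\,\E\int\frac{|F|\,dy}{(1+|y|)^{4+s}}\lec r^s,
\]
where we used $s<1$. Thus $\E|b_r|\lec r^s$ by \eqref{b.est}. Together with Lemma \ref{mean}, this gives
\[
\E\int_0^TZ\,dt\lec r^3+r^{\frac32+2s}+r^{\frac52+s}\lec r^{1+\gamma}.
\]
Since $\E e(0)\lec r^{\frac32+s}$ by \eqref{mean1}, the proposition follows from \eqref{e.est}.
\end{proof}

\section{Global existence}\label{global.sec}

Since $s<1$, we can fix $\beta$ with $\gamma<\beta<\frac52$. For $v\in\cX$, let
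\[
N_T(v)=\sum_{k\ge0}2^{-k\beta}\Big(\sup_{0\le t\le T}\norm{v(t)}_{L^2(B_{2^k})}+\norm{\na v}_{L^2(B_{2^k}\times(0,T))}\Big)\in[0,\infty].
\]
This functional is lower semicontinuous on $\cX$. By \eqref{mean1} and \eqref{sup.est},
\begin{equation}\label{N.est}
\sup_n\E N_T(v^n)<\infty\qquad\text{for every }T .
\end{equation}
We first prove a deterministic compactness lemma.

\begin{lemma}\label{compact}
Let $\mathcal C\subset L^2_\loc$ be compact, and let $M_T<\infty$ for $T\in\NN$. Let $\cK_l$ be the closure in $\cX$ of
\[
\Big\{v\in\bigcup_{n\ge l}\cS_n:\ v(0)\in\mathcal C,\ N_T(v)\le M_T\text{ for all }T\in\NN\Big\}.
\]
Then each $\cK_l$ is compact, and every $v\in\bigcap_l\cK_l$ is the velocity of a global local energy solution of order two with initial data $v(0)$.
\end{lemma}

\begin{proof}
Let $v\in\cS_n$ with $N_T(v)\le M_T$. Since $2\beta<5$, summing over dyadic shells gives
\begin{equation}\label{tail}
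\sup_{0\le t\le T}\int_{|y|>r'}\frac{|F|}{|y|^5}\,dy\lec M_T^2\,(r')^{2\beta-5},\qquad r'\ge1 .
\end{equation}
For $\ph\in C_c^\infty(B_r;\R^3)$ we have $\norm{\cR_{ik}\div\ph}_\infty\le C(r)\norm\ph_{C^2}$. Hence \eqref{frame.eq}, Lemma \ref{p.frame} and \eqref{tail} imply
\[
\Big|\int\pa_tv\cdot\ph\,dx\Big|\le C(r,\nu,M_T)\norm\ph_{C^2},\qquad 0\le t\le T .
\]
Also $v(t)$ is bounded in $L^2_\loc$, which embeds compactly in $H^{-1}_\loc$. By the Arzel\`a-Ascoli theorem, $\cK_l$ is compact.

Now let $v\in\bigcap_l\cK_l$. Then $v$ is the limit in $\cX$ of a sequence $v^{(l)}\in\cS_{n_l}$ with $n_l\to\infty$, $v^{(l)}(0)\in\mathcal C$ and $N_T(v^{(l)})\le M_T$. Hence $N_T(v)\le M_T$, and $v^{(l)}(0)\to v(0)$ in $L^2_\loc$. For every $t$, $v^{(l)}(t)\rightharpoonup v(t)$ weakly in $L^2_\loc$, and $\na v^{(l)}\rightharpoonup\na v$ weakly in $L^2(B_r\times(0,T))$.

Interpolating between $H^{-1}$ and $H^1$, we get $v^{(l)}\to v$ in $L^2(B_r\times(0,T))$. The sequence is bounded in $L^{10/3}(B_r\times(0,T))$. So $v^{(l)}$ and $\eta_{1/n_l}*v^{(l)}$ both converge to $v$ in $L^3(B_r\times(0,T))$, and $F^{(l)}\to v\otimes v$ in $L^{3/2}(B_r\times(0,T))$, for all $r$ and $T$.

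By the Calder\'on-Zygmund theorem and the uniform tail bound \eqref{tail},
\[
\Pi^2_{B_r}F^{(l)}\to\Pi^2_{B_r}(v\otimes v)\qquad\text{in }L^{3/2}(B_{3r/2}\times(0,T)).
\]
By \eqref{b.def}, the coefficients $b_r^{(l)}$ converge in $L^{3/2}(0,T)$. Thus, by \eqref{p.dec}, the pressures $p^{(l)}$ converge in $L^{3/2}(B_r\times(0,T))$, for all $r$ and $T$, to a function $p$ which satisfies Lemma \ref{pressure}(b) with $m=2$ for almost every $t$. Since $N_T(v)<\infty$, we have $G_2\in L^\infty(0,T)$. This proves (i), (ii) and (v) of Definition \ref{les}.

The smooth pair $(v^{(l)},p^{(l)})$ satisfies \eqref{LEI} with equality, with $|v|^2\cJ v$ in place of $|v|^2v$. The right side converges, and the left side is lower semicontinuous for every $t$. This gives (iv). Weak continuity in time holds because $v\in\cX$ and $N_T(v)<\infty$. Finally, \eqref{LEI} gives $\limsup_{t\to0^+}\int|v(t)|^2\ph\le\int|v(0)|^2\ph$ for $0\le\ph\in C_c^\infty(\R^3)$, which upgrades the weak convergence at $t=0$ to strong convergence. This proves (iii).
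\end{proof}

By Lemma \ref{adm.lem}(a), Theorem \ref{main} is a special case of the next theorem. Note that we may take $s<\frac12$ when $\zeta<\frac12(q-2)$.

\begin{theorem}\label{general}
Let $v_0$ be $s$-admissible for some $s\in(0,1)$. Then a subsequence of $v^n$ converges in law in $\cX$ to a random path $v$ with the following properties.
\begin{enumerate}[(a)]
\item Almost surely, $v$ is the velocity of a global local energy solution of order two.
\item $v(0)$ has the law of $v_0^\circ$, and $v(t)$ is locally homogeneous for every $t\ge0$.
\item $v$ satisfies \eqref{mean1} and \eqref{sup.est} for every $T$.
\end{enumerate}
Consequently, almost every realization of $v_0$ is the initial data of a global local energy solution of order two, and of one of order one if $s<\frac12$.
\end{theorem}

\begin{proof}
Let $\delta>0$. By Lemma \ref{law}, the laws of $v^n(0)$ are tight in $L^2_\loc$. By this fact, \eqref{N.est} and Markov's inequality, we can choose $\mathcal C$ and $(M_T)_{T\in\NN}$ so that
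\[
\mathbb P(v^n\in\cK_l)\ge1-\delta\qquad\text{whenever }n\ge l .
\]
Taking $l=1$, we see that the laws of $v^n$ are tight in $\cX$. Let $\mu$ be the weak limit of a subsequence, and let $v$ have law $\mu$. The sets $\cK_l$ are closed and decreasing, so $\mu(\bigcap_l\cK_l)\ge1-\delta$. Since $\delta$ is arbitrary, Lemma \ref{compact} gives (a).

Evaluation at time $t$ is continuous on $\cX$, and the map $f\mapsto(\tau_hf)^\circ$ is continuous on $H^{-1}_\loc$. So (b) follows from Lemma \ref{law}. The functionals in \eqref{mean1} and \eqref{sup.est} are nonnegative and lower semicontinuous on $\cX$, which gives (c).

Suppose now that $s<\frac12$, so that $\gamma=2$. Fix $0<\epsilon<\frac23(1-2s)$, and let $I_k(t)=\int_{B_{2^k}}|v(t)|^2dx$. By (c), Markov's inequality and the Borel-Cantelli lemma, there is an almost surely finite $C$ such that
\[
\norm{I_k}_{L^\infty(0,T)}\le C2^{k(4+\epsilon)},\qquad\norm{I_k}_{L^1(0,T)}\le C2^{k(3+2s+\epsilon)},\qquad k\ge0 .
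\]
Interpolating in time,
\begin{equation}\label{G1}
\norm{G_1}_{L^{3/2}(0,T)}\lec\sum_{k\ge0}2^{-4k}\norm{I_k}_{L^\infty}^{1/3}\norm{I_k}_{L^1}^{2/3}\le C\sum_{k\ge0}2^{k(\epsilon-\frac23(1-2s))}<\infty .
\end{equation}

By inner regularity, $\mu$ is carried by a $\sigma$-compact set $\Sigma\subset\cX$ of solutions of order two. When $s<\frac12$ we may also assume that \eqref{G1} holds on $\Sigma$ for all $T\in\NN$. The set of initial values of $\Sigma$ is $\sigma$-compact, hence Borel, and by (b) it contains $v_0^\circ$ almost surely. Lemma \ref{transform} with $c=\langle v_0\rangle$ now gives the last assertion.
\end{proof}

\section{Initial data with power-law oscillation}\label{power.sec}

In this section we prove Theorem \ref{K41}. Fix $s$ to be the midpoint of $(\frac{qH}{q-2},1)$, so that $s<\frac12$ need not hold; we return to this point at the end. By Lemma \ref{adm.lem}(b), Theorem \ref{general} applies. Let $v$ be the limit given there. All limits in $n$ are taken along the corresponding subsequence, and constants depend only on $H$ and $q$.

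For $R=2^J$, we use Proposition \ref{split} with $\ka=AR^{H-1}$. By Lemma \ref{adm.lem}(b), we have for $0\le t\le c_0/\ka$,
\begin{equation}\label{power.split}
\norm{\na V(t)}_\infty\lec AR^{H-1},\qquad\E\fint_Q|w(t)|^2+\nu\,\E\int_0^t\!\fint_Q|\na w|^2\lec A^2R^{2H}.
\end{equation}
The restriction on $t$ holds whenever $R\ge C_1\ell(t)$, where $C_1=\max(1,c_0^{-1/(1-H)})$. Let
\[
Y_n(t)=\E\fint_Q|\delta_hV(t)|^2dx .
\]

\begin{lemma}\label{sigma}
For $h\in\R^3$ and $0\le t\le c_0/\ka$,
\begin{gather}
\limsup_{n\to\infty}\big|\sigma_t(h)-Y_n(t)^{1/2}\big|\lec AR^H,\label{sigma1}\\
\big|Y_n(t)^{1/2}-Y_n(0)^{1/2}\big|\lec\ka t\,Y_n(0)^{1/2}+\ka\sqrt{\nu t}.\label{sigma2}
\end{gather}
\end{lemma}

\begin{proof}
By lower semicontinuity, \eqref{avg} and \eqref{power.split},
\[
\sigma_t(h)\le\liminf_n\Big(\E\fint_Q|\delta_hu^n(t)|^2\Big)^{1/2}\le\liminf_nY_n(t)^{1/2}+CAR^H .
\]
For the opposite bound, let $M=C\ka|h|$ be a bound for $|\delta_hV|$, and let $\epsilon>0$. The functional $\Theta(f)=\min(|(\eta_\epsilon*\delta_hf)(0)|,M)$ is bounded and continuous on $H^{-1}_\loc$. Pointwise,
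\[
\min\big(|\eta_\epsilon*\delta_hu^n|,M\big)\ge|\delta_hV|-|\eta_\epsilon*\delta_hw|-C\ka\epsilon .
\]
Since $X(t)$ is uniformly distributed given $v_0$, it follows that
\[
\big(\E\,\Theta(v^n(t))^2\big)^{1/2}\ge Y_n(t)^{1/2}-CAR^H-C\ka\epsilon .
\]
The left side converges to $(\E\,\Theta(v(t))^2)^{1/2}$. This is at most $\sigma_t(h)$, by Jensen's inequality and the homogeneity of $\delta_hv(t)$. Letting $\epsilon\to0$, we get $\sigma_t(h)\ge\limsup_nY_n(t)^{1/2}-CAR^H$. This proves \eqref{sigma1}.

The increment $g=\delta_hV$ is periodic and divergence free, and satisfies
\[
\pa_tg-\nu\De g+(\cJ V\cdot\na)g+\na\delta_hP=-(\cJ g\cdot\na)\tau_hV .
\]
Testing with $g$ and using $|\na g|\lec\ka$, we get $|\frac d{dt}\fint_Q|g|^2|\lec\ka\fint_Q|g|^2+\nu\ka^2$. Since $\ka t\le c_0$, Gr\"onwall's inequality gives
\[
|Y_n(t)-Y_n(0)|\lec\ka t\,Y_n(0)+\nu\ka^2t .
\]
For nonnegative numbers, $|y_1-y_0|\le ay_0+b$ implies $|\sqrt{y_1}-\sqrt{y_0}|\le a\sqrt{y_0}+\sqrt b$. This proves \eqref{sigma2}.
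\end{proof}

\begin{proof}[Proof of Theorem \ref{K41}]
Conclusion (b) of Theorem \ref{main} and the first part of conclusion (a) are contained in Theorem \ref{general}. If $qH<\frac12(q-2)$, then $v_0$ is also $s'$-admissible for some $s'<\frac12$, by Lemma \ref{adm.lem}(b). Theorem \ref{general} with $s'$ then gives the solutions of order one.

Fix $t>0$ and write $\ell=\ell(t)$. Choose $R=2^J$ with $C_1\ell\le R<2C_1\ell$. By lower semicontinuity, \eqref{avg} and \eqref{power.split},
\[
\nu\,\E\int_0^t\!\fint_{B_1}|\na v|^2\le\liminf_n\nu\,\E\int_0^t\!\fint_Q|\na u^n|^2\lec A^2R^{2H}\Big(1+\frac{\nu t}{R^2}\Big)\lec A^2\ell^{2H}.
\]
This is \eqref{diss}.

Let $h\ne0$. Applying \eqref{sigma1} at time zero with $|h|\le R<2|h|$, and using $Y_n(0)^{1/2}\lec\ka|h|$, we find $\sigma_0(h)\lec A|h|^H$. Now let $R_*=\ell^{1-H}(|h|+\ell)^H\ge\ell$, and choose $R=2^J$ with $C_1R_*\le R<2C_1R_*$. Lemma \ref{sigma} gives
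\[
|\sigma_t(h)-\sigma_0(h)|\lec AR^H+\ka t\,A|h|^H+\ka\sqrt{\nu t}.
\]
Since $At\le\ell^{1-H}$, the second term is at most $AR^{H-1}\ell^{1-H}|h|^H\le AR^H$. Since $\sqrt{\nu t}\le\ell\le R$, the third term is also at most $AR^H$. Thus $|\sigma_t(h)-\sigma_0(h)|\lec AR_*^H$, which is \eqref{perm}.
\end{proof}

\end{document}
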